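# Orders of torsion units in integral group rings of solvable groups: a proof by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hertweck proved that a torsion unit of augmentation one in the integral group ring of a finite solvable group has a nonzero partial augmentation at a group element of the same order. His proof rests on Weiss' theorem on $p$-adic permutation lattices and on Green's theorem on zeros of characters. We give a short, self-contained proof that uses neither. Weiss' theorem is replaced by the observation that certain matrices over $\mathbb F_p$ commute.

## 1. Introduction

Let $G$ be a finite group, and let $\mathrm V(\mathbb ZG)$ be the group of units of $\mathbb ZG$ with coefficient sum $1$. The *partial augmentation* of $u=\sum_h u_hh$ at $g\in G$ is the sum $\varepsilon_g(u)$ of the $u_h$ over the conjugacy class of $g$. We write $o(\cdot)$ for the order of an element.

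**Theorem** (Hertweck [6]). *Let $G$ be a finite solvable group and let $u\in \mathrm V(\mathbb ZG)$ have finite order. Then there is $g\in G$ with $o(g)=o(u)$ and $\varepsilon_g(u)\neq0$. In particular, the orders of the torsion units in $\mathrm V(\mathbb ZG)$ are the orders of the elements of $G$.*

**Previous work.** Before [6], the statement about orders was known for units of prime power order (Cohn and Livingstone [2]) and for metabelian groups [12, (37.14)]. For solvable groups it was known for units whose order is a product of two distinct primes (Höfert and Kimmerle, see [8]). See [11] for a survey.

The simplest earlier proof of the theorem that I know is Hertweck's own. It is a short deduction from four substantial inputs:

1. Weiss' theorem [13]. If $N$ is a normal subgroup of a finite $p$-group $P$, and a $\mathbb Z_pP$-lattice $M$ is free over $\mathbb Z_pN$ with $M^N$ a permutation lattice for $P/N$, then $M$ is a permutation lattice.
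2. A rational conjugacy theorem derived from Weiss' theorem [4, Proposition 4.2].
3. Green's theorem on zeros of characters [3, (19.27)], together with criteria for the projectivity of $p$-adic lattices.
4. The theorem that $\varepsilon_g(u)\ne0$ implies $o(g)\mid o(u)$ [5, Theorem 2.3].

Hertweck's later strengthening of item 2, written up by Margolis [10], also depends on Weiss' theorem.

**What is new.** The proof below assumes none of these four results, and it uses no $p$-adic lattices or projective modules. Its tools are the Jordan normal form, simultaneous diagonalization, and reduction modulo a prime. All references are given for credit only.

The main new point is the proof of Lemma 2. That lemma is all that the theorem needs from Weiss' result, and it comes down to reading off one coefficient in an equation $L^p=0$. To my knowledge, the theorem has not been proved before without Weiss' result.

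**What is borrowed.** The induction and the use of the operator $y\mapsto g^{-1}yu$ follow Hertweck [5, 6]. Lemma 1 is an elementary form of the cyclic case of Green's theorem. Writing a unit as a matrix over the group ring of an abelian normal subgroup is a standard device [9]. Reduction modulo $\zeta-1$, for a $p$-th root of unity $\zeta$, is classical and also appears in Weiss' work.

**Notation.** For a field $F$, we write $\operatorname{null}_F$ for the $F$-dimension of the kernel of an operator after its scalars have been extended or reduced to $F$.

## 2. Two lemmas on matrices

**Lemma 1.** *Let $c$ be a $d\times d$ integer matrix with $c^n=1$, and let $p$ be a prime dividing $n$. If $\operatorname{null}_{\mathbb F_p}(c^{n/p}-1)\le d/p$, then $\operatorname{tr}c=0$.*

*Proof.* Let $q$ be the largest power of $p$ dividing $n$. Let $K$ be the quotient of $\mathbb Z[e^{2\pi i/n}]$ by a maximal ideal containing $p$, and denote reduction to $K$ by a bar. Over $K$,
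$$X^n-1=(X^{n/q}-1)^q,\qquad X^{n/p}-1=(X^{n/q}-1)^{q/p},$$
and $X^{n/q}-1$ splits with simple roots.

Hence a Jordan block of $\bar c$ has size $s\le q$, and it contributes $\min(s,q/p)$ to the nullity of $\bar c^{\,n/p}-1$. This contribution is at least $s/p$, with equality only if $s=q$. The sizes add up to $d$, so the hypothesis forces every block to have size $q$.

For a complex $n$-th root of unity $\alpha$, let $\mu(\alpha)$ be its multiplicity as an eigenvalue of $c$. Exactly $q$ of the $n$-th roots of unity reduce to $\bar\alpha$, namely the $\alpha\eta$ with $\eta^q=1$. So $\bar\alpha$ has algebraic multiplicity $\sum_\eta\mu(\alpha\eta)$ as an eigenvalue of $\bar c$. The matrix $c$ is diagonalizable over $\mathbb C$, and reduction cannot increase rank. Counting Jordan blocks therefore gives
$$\mu(\alpha)=\operatorname{null}_{\mathbb C}(c-\alpha)\le \operatorname{null}_K(\bar c-\bar\alpha)=\frac1q\sum_{\eta^q=1}\mu(\alpha\eta).$$
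Thus on each coset $\{\alpha\eta:\eta^q=1\}$ the function $\mu$ never exceeds its average, so it is constant there. The elements of each coset add up to $0$, because $q>1$. Hence $\operatorname{tr}c=0$. ∎

In the next lemma, an $m\times m$ matrix over $\mathbb ZN$ acts on the row vectors $(FN)^m$. The augmentation ideal of $\mathbb ZN$ consists of the elements with coefficient sum $0$.

**Lemma 2.** *Let $N$ be a finite elementary abelian $p$-group. Let $A$ be an $m\times m$ matrix with entries in the augmentation ideal of $\mathbb ZN$ such that $(1+A)^p=1$. Then $\operatorname{null}_{\mathbb F_p}A\le\operatorname{null}_{\mathbb C}A$.*

*Proof.* Let $n_1,\dots,n_r$ be a basis of $N$, and put $x_i=n_i-1$. Then
$$S:=\mathbb F_pN=\mathbb F_p[x_1,\dots,x_r]/(x_1^p,\dots,x_r^p)$$
is graded by degree. Write the entries of $A$ as integer polynomials in the $x_i$ without constant term. Over $S$ we then have
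$$A=L+(\text{terms of degree}\ge2),\qquad L=\sum_iA_ix_i,\qquad A_i\in M_m(\mathbb F_p).$$
For $\lambda\in\mathbb F_p^r$ put $L(\lambda)=\sum_i\lambda_iA_i\in M_m(\mathbb F_p)$. We prove the following chain, from right to left:
$$\operatorname{null}_{\mathbb F_p}A\ \overset{\text{(c)}}{\le}\ \operatorname{null}_{\mathbb F_p}L\ \overset{\text{(b)}}{=}\ \sum_{\lambda}\operatorname{null}_{\mathbb F_p}L(\lambda)\ \overset{\text{(a)}}{=}\ \operatorname{null}_{\mathbb C}A .$$

**(a)** Let $\zeta=e^{2\pi i/p}$, and put $\theta_k=(\zeta^k-1)/(\zeta-1)\in\mathbb Z[\zeta]$ for $0\le k<p$. The reduction map $\mathbb Z[\zeta]\to\mathbb F_p$, $\zeta\mapsto1$, sends $\theta_k$ to $k$.

Let $\chi_\lambda$ be the character $n_i\mapsto\zeta^{\lambda_i}$ of $N$, extended linearly and applied to matrices entrywise. Since $\chi_\lambda(x_i)=(\zeta-1)\theta_{\lambda_i}$, the matrix
$$B=\chi_\lambda(A)/(\zeta-1)$$
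has entries in $\mathbb Z[\zeta]$ and reduces to $L(\lambda)$. From $(1+(\zeta-1)B)^p=1$ we get $\prod_k(B-\theta_k)=0$. Reducing gives $\prod_k(L(\lambda)-k)=0$, that is,
$$L(\lambda)^p=L(\lambda).\tag{1}$$
So $B$ is diagonalizable over $\mathbb C$, and $L(\lambda)$ is diagonalizable over $\mathbb F_p$.

The characteristic polynomial $\prod_k(X-\theta_k)^{m_k}$ of $B$ reduces to the characteristic polynomial $\prod_k(X-k)^{m_k}$ of $L(\lambda)$. Hence $\chi_\lambda(A)$ and $L(\lambda)$ both have nullity $m_0$. The characters $\chi_\lambda$ identify $\mathbb CN$ with $\prod_\lambda\mathbb C$, so summing over $\lambda$ gives (a).

**(b)** Over $S$ we have $A^p=(1+A)^p-1=0$. The part of degree $p$ of this equation is $L^p=0$. For $i\ne j$, the coefficient in $L^p$ of the basis monomial $x_i^{p-1}x_j$ of $S$ is
$$T=\sum_{k=0}^{p-1}A_i^{k}A_jA_i^{p-1-k},$$
so $T=0$. By (1) we have $A_i^p=A_i$, and therefore
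$$0=A_iT-TA_i=A_i^pA_j-A_jA_i^p=A_iA_j-A_jA_i .$$
Thus the diagonalizable matrices $A_i$ commute. After conjugation by an element of $\mathrm{GL}_m(\mathbb F_p)$, the matrix $L$ is diagonal with linear forms as entries.

It now suffices to check (b) for a single linear form $f$. We must show that the annihilator of $f$ in $S$ has dimension equal to the number of zeros of $f$ in $\mathbb F_p^r$. If $f=0$, both numbers are $p^r$. If $f\ne0$, we may assume $f=x_1$, since invertible linear substitutions preserve the ideal $(x_1^p,\dots,x_r^p)$ in characteristic $p$. Then both numbers are $p^{r-1}$.

**(c)** If $y\in S^m$ is nonzero and $yA=0$, then the lowest nonzero homogeneous component of $y$ is killed by $L$. Order the monomial basis of $S^m$ by nondecreasing degree. By Gaussian elimination, the kernel of $A$ has a basis whose members have their first nonzero coordinates in distinct positions. Their lowest components are then linearly independent elements of the kernel of $L$. ∎

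## 3. Units that are trivial modulo $N$

We first recall two classical facts, with their proofs. For $g,h\in G$ and $u\in\mathbb ZG$, the coefficient of $h$ in $g^{-1}hu$ is $u_{h^{-1}gh}$. Summing over $h$ gives the trace formula [12, (38.12)]
$$\operatorname{tr}\big(\mathbb ZG\to\mathbb ZG,\ y\mapsto g^{-1}yu\big)=|C_G(g)|\,\varepsilon_g(u).\tag{2}$$

The second fact is due to Berman [1] and Higman [7]:
$$\text{if } v\in\mathrm V(\mathbb ZG)\text{ has finite order and }v_1\ne0,\text{ then }v=1.\tag{3}$$
Indeed, the map $y\mapsto yv$ is diagonalizable over $\mathbb C$, and its trace $|G|v_1$ is the sum of its $|G|$ eigenvalues, which are roots of unity. Since $|v_1|\ge1$, the triangle inequality forces these eigenvalues to be equal. So $v$ is a scalar, and its coefficient sum is $1$.

**Lemma 3.** *Let $N$ be an elementary abelian normal $p$-subgroup of a finite group $G$. Suppose that $v\in\mathrm V(\mathbb ZG)$ has prime order and maps to $1$ in $\mathbb Z[G/N]$. Then $o(v)=p$, and the space $\{y\in\mathbb F_pG: yv=y\}$ has dimension at most $|G|/p$.*

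*Proof.* Coset representatives $t_1,\dots,t_m$ of $N$ form a basis of $\mathbb ZG$ as a left $\mathbb ZN$-module. Right multiplication by $v-1$ has the matrix $A=(a_{ij})$ over $\mathbb ZN$ defined by $t_i(v-1)=\sum_ja_{ij}t_j$. Mapping this equation to $\mathbb Z[G/N]$ shows that every $a_{ij}$ lies in the augmentation ideal.

The augmentation ideal $(x_1,\dots,x_r)$ of $\mathbb F_pN$ is nilpotent, so $v-1$ is nilpotent modulo $p$. Hence $v^{p^k}\equiv1\pmod p$ for some $k$. By (3) we get $v^{p^k}=1$. Thus $o(v)=p$ and $(1+A)^p=1$.

Right multiplication by $\frac1p(1+v+\dots+v^{p-1})$ projects $\mathbb CG$ onto the fixed space of $v$. By (3), the powers $v,\dots,v^{p-1}$ have coefficient $0$ at the identity, so this projection has trace $|G|/p$. Therefore $\operatorname{null}_{\mathbb C}A=|G|/p$, and Lemma 2 gives the claim. ∎

## 4. Proof of the theorem

We use induction on $|G|$, the case $G=1$ being trivial. Let $N$ be a minimal normal subgroup of $G$. Since $G$ is solvable, $N$ is an elementary abelian $p$-group for some prime $p$. Bars now denote images in $\mathbb Z[G/N]$.

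By induction, $\bar u$ has nonzero coefficient sum on some conjugacy class of elements of order $o(\bar u)$ in $G/N$. The preimage of this class is a union of conjugacy classes of $G$. So there is $g\in G$ with
$$\varepsilon_g(u)\ne0\qquad\text{and}\qquad o(\bar g)=o(\bar u).$$

Let $n=\operatorname{lcm}(o(g),o(u))$, and let $c$ be the operator $y\mapsto g^{-1}yu$ on $\mathbb ZG$. Then $c^n=1$, and $\operatorname{tr}c\ne0$ by (2). Lemma 1 gives
$$\operatorname{null}_{\mathbb F_\ell}(c^{n/\ell}-1)>|G|/\ell\qquad\text{for every prime }\ell\mid n.\tag{4}$$

Suppose $o(u)<n$, and choose a prime $\ell\mid n$ with $o(u)\mid n/\ell$. Then $c^{n/\ell}$ is left multiplication by $g^{-n/\ell}$, which has order $\ell$. It permutes the basis $G$ in $|G|/\ell$ cycles, so its fixed space has dimension $|G|/\ell$ over any field. This contradicts (4).

Suppose $o(g)<n$, and choose a prime $\ell\mid n$ with $o(g)\mid n/\ell$. Then $c^{n/\ell}$ is right multiplication by $v=u^{n/\ell}$, which has order $\ell$. Since $o(\bar u)=o(\bar g)$ divides $n/\ell$, we have $\bar v=1$. By Lemma 3, $\ell=p$ and the fixed space of $c^{n/p}$ in $\mathbb F_pG$ has dimension at most $|G|/p$. This again contradicts (4).

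Hence $o(g)=n=o(u)$. The last sentence of the theorem follows because $G\subseteq\mathrm V(\mathbb ZG)$. ∎

**Remark.** Hertweck notes that the theorem also holds over the semilocalization of $\mathbb Z$ at the primes dividing $|G|$. The proof above works over any subring $R\subseteq\mathbb Q$ in which none of these primes is invertible, since we only reduce modulo such primes. One sentence must be added to the proof of (3): the number $|G|v_1$ is a rational algebraic integer and the denominator of $v_1\in R$ is prime to $|G|$, so $v_1\in\mathbb Z$.

## References

[1] S. D. Berman, On the equation $x^m=1$ in an integral group ring, *Ukrain. Mat. Zh.* 7 (1955), 253–261.

[2] J. A. Cohn and D. Livingstone, On the structure of group algebras. I, *Canad. J. Math.* 17 (1965), 583–593.

[3] C. W. Curtis and I. Reiner, *Methods of Representation Theory*, Vol. I, Wiley, 1981.

[4] M. Hertweck, On the torsion units of some integral group rings, *Algebra Colloq.* 13 (2006), 329–348.

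[5] M. Hertweck, Partial augmentations and Brauer character values of torsion units in group rings, arXiv:math/0612429.

[6] M. Hertweck, The orders of torsion units in integral group rings of finite solvable groups, *Comm. Algebra* 36 (2008), 3585–3588.

[7] G. Higman, *Units in Group Rings*, D.Phil. thesis, Oxford, 1940.

[8] W. Kimmerle, On the prime graph of the unit group of integral group rings of finite groups, *Contemp. Math.* 420 (2006), 215–228.

[9] Z. Marciniak, J. Ritter, S. K. Sehgal and A. Weiss, Torsion units in integral group rings of some metabelian groups. II, *J. Number Theory* 25 (1987), 340–352.

[10] L. Margolis, A theorem of Hertweck on $p$-adic conjugacy of $p$-torsion units in group rings, arXiv:1706.02117.

[11] L. Margolis and Á. del Río, Finite subgroups of group rings: a survey, arXiv:1809.00718.

[12] S. K. Sehgal, *Units in Integral Group Rings*, Longman, 1993.

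[13] A. Weiss, Rigidity of $p$-adic $p$-torsion, *Ann. of Math.* (2) 127 (1988), 317–332.
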